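# Two Sharp Neutrino Mass Windows from a Generic Lepton Mass Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lipmanov proposed that charged leptons (CL) and neutrinos have the same quadratic hierarchy of deviations from mass degeneracy. With the deviation of a mass ratio $x$ measured by $x^k-1$, and in the quasi-degenerate (Q-D) approximation, he obtained $m_\nu\lesssim0.18$ eV. We analyze the hypothesis exactly, for every measure whose growth in $\log x$ lies between a power law and an exponential. In normal ordering there are always exactly two solutions. Their lightest masses fill the windows 0.35–1.12 meV and 24–353 meV at best-fit mass-squared differences. For every power $k>0$ the heavy solution has $\Sigma m_\nu>0.25$ eV. Together with cosmological bounds, the hypothesis then requires normal ordering and $0.33\text{ meV}\lesssim m_1\lesssim1.20$ meV over the $3\sigma$ oscillation ranges. For Lipmanov's original equation the best-fit window is 0.351–0.485 meV.

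## 1. Introduction

Oscillation experiments have fixed both neutrino mass-squared differences to about one percent, and they favor normal ordering [1]. The absolute masses remain unknown. Tritium β-decay gives $m_\beta<0.45$ eV at 90% C.L. [2], and in ΛCDM cosmology the lightest mass is below 0.023 eV at 95% C.L. [3]. No measurement bounds that mass from below.

A comparison with the CL spectrum can supply the missing condition. Lipmanov [4,5] suggested that the deviations from mass degeneracy obey one nonlinear equation in both lepton sectors. He solved it to leading order in the Q-D limit and maximized over a free power $k$, finding $(m_\nu)_{max}\cong0.18$ eV [5]. His later papers [6] keep the Q-D limit and the power measure, and give 0.11–0.30 eV. Other comparisons of fermion mass patterns are made in [7]. Lightest masses near 0.4 meV and 1.5 meV follow from a modified Koide formula [8] and from a geometric-mean rule [9], each of which postulates one particular relation.

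In this Letter we keep the neutrino-CL analogy, but drop both the Q-D approximation and the choice of a particular measure. We find a second, hierarchical solution. It is separated from the heavy one by a gap common to all the measures considered, and present cosmological limits fall inside this gap. The upper bound of [5] is thereby replaced by a two-sided bound more than two orders of magnitude lower.

Sec. 2 formulates the general equation and derives inequalities for it. Sec. 3 finds the neutrino solutions and compares them with data. Sec. 4 contains the conclusions.

## 2. Lepton mass hierarchy with a general measure of deviation from degeneracy

For three masses $m_1<m_2<m_3$, write

$$x_1=m_2/m_1=e^{u},\qquad x_2=m_3/m_2=e^{v}.\tag{1}$$

We use $u,v$ for neutrinos and $U,V$ for the CL. The masses $m_e=0.510999$ MeV, $m_\mu=105.6584$ MeV and $m_\tau=1776.93$ MeV [10] give

$$U=5.3316,\qquad V=2.8224,\qquad \xi\equiv e^{2V-U}=1.3679.\tag{2}$$

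The hierarchy equation of [5] is

$$(x_2^k-1)^2=\xi^k(x_1^k-1),\qquad k\ge1.\tag{3}$$

It is interpreted in [6] as the invariance of $(x_2^k-1)^2/(x_1^k-1)$ under exchange of the CL and neutrinos. Nothing in this interpretation selects the function $x^k-1$. Let the deviation of a ratio $x=e^t$ from unity be measured by a continuously differentiable function $f(t)$, with $f(0^+)=0$ and $f'>0$ for $t>0$. The invariance then reads

$$\frac{f(v)^2}{f(u)}=\frac{f(V)^2}{f(U)}.\tag{4}$$

Eq. (3) is the case $f=e^{kt}-1$ with the unit terms neglected on the CL side. We treat both (3) and (4).

Define the growth rate and the local power of the measure,

$$w(t)=f'(t)/f(t),\qquad \eta(t)=t\,w(t).\tag{5}$$

Three classes of measures will be considered.

- **Class I:** $w$ is non-increasing and $\eta$ is non-decreasing. Thus $f$ grows at least like a power of $t$ and at most exponentially.
- **Class II:** the members of class I with convex $\eta$. For $f=e^{kt}-1$, $k>0$, we have $w=k/(1-e^{-kt})$ and $\eta=s+s\coth s$ with $s=kt/2$. Since $s\coth s$ is increasing and convex, all positive powers belong to this class. So do $\log x$, $x^k-x^{-k}$, and all products of positive powers of these measures.
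- **Class III:** $w$ is non-increasing and $\log w$ is convex. This class admits bounded measures. It contains $(x-1)/(x+1)$ and $|x^k-1|$ for every real $k\ne0$, because for these $w$ is a positive sum of exponentials $e^{-\sigma t}$, $\sigma\ge0$.

The logarithm of Eq. (4) is linear in $w$:

$$L\equiv\int_u^U w\,dt-2\int_v^V w\,dt=0.\tag{6}$$

Its solutions are controlled by two combinations of the mass-ratio exponents,

$$A=2v-u,\qquad G=v^2/u,\tag{7}$$

whose CL values are $A_\ell=\log\xi=0.3133$ and $G_\ell=1.4941$. In particular,¹

$$L=A-A_\ell\quad\text{for }\eta=t,\qquad\quad L=\log(G/G_\ell)\quad\text{for }\eta=1.\tag{8}$$

We need four inequalities. In class I, $\log f$ is concave in $t$ and convex in $\log t$. The number $v$ is the arithmetic mean of $u$ and $A$, and the geometric mean of $u$ and $G$. Therefore

$$f(A)\le f(v)^2/f(u)\le f(G),\tag{9}$$

where the left inequality applies when $A>0$. Using (9) in both lepton sectors gives the first result:

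$$L>0\ \text{ if }A>G_\ell,\qquad L<0\ \text{ if }G<A_\ell\qquad\text{(class I)}.\tag{10}$$

The other three use the standard sign-change comparison for convex functions [11]. Let $v<V$. If $u\ge U$, then $L<0$ directly from (6). Otherwise $L=\int\rho\,w\,dt$, where $\rho$ is the indicator function of $(u,U)$ minus twice that of $(v,V)$.

For $v\le u<U$ we have $\rho\le0$ below $V$ and $\rho\ge0$ above $V$. Hence $\rho\,[w-w(V)]\le0$ and $\rho\,[\eta-\eta(V)]/t\ge0$. Integration with (8) yields

$$\eta(V)\log(G/G_\ell)\le L\le w(V)(A-A_\ell)\qquad\text{(class I)}.\tag{11}$$

The right inequality uses only the monotonicity of $w$, so it also holds in class III.

For $u<v$, the function $\rho$ equals $+1,-1,+1$ on $(u,v)$, $(v,V)$, $(V,U)$. Take a measure of class II, and let $\alpha+\beta t$ be the straight line that agrees with $\eta$ at $v$ and $V$. The two monotonicity conditions give $\alpha,\beta\ge0$, not both zero. By convexity, $\eta$ lies on or below this line inside $(v,V)$, and on or above it outside. Thus

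$$L\ge\alpha\log(G/G_\ell)+\beta(A-A_\ell)\qquad\text{(class II, }u<v<V).\tag{12}$$

The last inequality is

$$L>0\quad\text{if }\ v<V\le4v-3u\qquad\text{(class III)}.\tag{13}$$

To prove it, put $h=(V-v)/3$. The assumption gives $u\le v-h$. It also gives $h\le V/4$, so that $U-V>7h/2$ by (2). The straight-line comparison, now applied to $\log w$, reduces the claim to the case $w=e^{-\sigma t}$, $\sigma\ge0$. In that case

$$L\ge\left(\int_{v-h}^{v}-\int_v^{v+3h}+\int_{v+3h}^{v+13h/2}\right)e^{-\sigma t}dt .$$

For $\sigma=0$ the right side is $3h/2$. For $\sigma>0$ and $p=e^{-\sigma h}$, it is a positive multiple of

$$1-2p+2p^4-p^{15/2}\ \ge\ (1-p)R(p),\qquad R=1-p-p^2-p^3+p^4+p^5+p^6+\tfrac12p^7,\tag{14}$$

where we used $p^{15/2}\le(p^7+p^8)/2$. On $[0,\frac12]$ we have $R\ge\frac18$. On $[\frac12,1]$ the polynomial is convex, since $R''\ge(12p^2-6p)+(20p^3-2)>0$. It therefore lies above its tangent at $p=0.7$, namely $0.0340+0.1227(p-0.7)$, which is positive on that interval. This proves (13).

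---

¹ The behavior of $\eta$ below the smallest of $u,v,U,V$ does not enter (6). Making $\eta$ constant there ensures $f(0^+)=0$ and preserves the conditions of classes I and II. Examples such as $\eta=t$ are understood in this way.

## 3. Two neutrino mass windows from the generic hierarchy equation

Consider first normal ordering, with $\Delta m^2_{sol}=m_2^2-m_1^2$, $\Delta m^2_{atm}=m_3^2-m_2^2$ and $r=\Delta m^2_{sol}/\Delta m^2_{atm}$. The best-fit values of [1] (variant "with ATM-IC23") are

$$m_2^2-m_1^2=7.451\times10^{-5}\text{ eV}^2,\qquad m_3^2-m_1^2=2.514\times10^{-3}\text{ eV}^2.\tag{15}$$

For every $m_1$ they give $v<1.8<V$.

Let a dot denote $d/d\log m_2$ at fixed mass-squared differences. Then

$$\dot u=-(e^{2u}-1),\qquad \dot v=-(1-e^{-2v}).\tag{16}$$

Both exponents decrease with the mass scale, while $v/u$ increases because $|\dot u|/u>2>|\dot v|/v$. The ratio $\dot u/\dot v=r\,m_3^2/m_1^2$ falls monotonically from infinity to $r$. So $A$ and $4v-3u$ each rise from $-\infty$ to a single maximum and then fall to zero. Likewise

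$$\dot G/G=(e^{2u}-1)/u-2(1-e^{-2v})/v$$

falls monotonically from $+\infty$ to $-2$. So $G$ has a single maximum, and it tends to zero at both ends.

At the point $u=v$ we have $A=G=\frac12\log(1/r)>G_\ell$. Each of $A$ and $G$ thus takes each of the values $A_\ell$ and $G_\ell$ exactly twice, once on either side of this point. The values of $m_1$ that we need are listed below.

| | Defining condition | $m_1$ (meV) | $u$ | $v$ |
|---|---|---|---|---|
| $M_1$ | $A=A_\ell$, lower root | 0.351 | 3.204 | 1.759 |
| $M_2$ | $G=G_\ell$, lower root | 1.118 | 2.053 | 1.751 |
| $M_0$ | $u=v$ | 1.53 | 1.744 | 1.744 |
| $M_3$ | $A=G_\ell$, upper root | 24.1 | 0.0605 | 0.777 |
| $M_4$ | $A=A_\ell$, upper root | 80.1 | 0.00577 | 0.1595 |
| $M_5$ | $G=A_\ell$, upper root | 353 | 0.000298 | 0.00966 |

The main result is the following statement.²

*For every measure of class I, Eq. (4) has exactly two normally ordered solutions, one in each of the windows*

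$$M_1\le m_1\le M_2,\qquad M_3\le m_1\le M_5.\tag{17}$$

*Every point of either window is a solution for some measure of class I.*

We first locate the solutions. For $m_1<M_1$ we have $L<0$, by (11) or because $u\ge U$. For $M_2<m_1\le M_0$, (11) gives $L>0$. By (10), $L>0$ for $M_0\le m_1<M_3$, and $L<0$ for $m_1>M_5$. There is thus no solution outside the windows, and by continuity there is at least one in each.

To count the solutions, differentiate (6):

$$\dot L=\eta(u)\,\frac{e^{2u}-1}{u}-2\eta(v)\,\frac{1-e^{-2v}}{v}.\tag{18}$$

For $m_1\le M_0$ we have $u\ge v>1$. The first term exceeds $6\eta(v)$, and the subtracted term is less than $4\eta(v)$. So $\dot L>0$, and the light solution is unique.

For $m_1\ge M_3$ we have $u<0.07$ and $v/u>10$, and the first term of (18) is less than $2.2\,\eta(u)$. If $v\le\frac12$, the subtracted term exceeds $2.5\,\eta(v)\ge2.5\,\eta(u)$, so $\dot L<0$. If $v>\frac12$, note that at a solution (4) and (9) give $f(v)^2/f(u)\le f(G_\ell)$. Then

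$$2\eta(u)<\eta(u)\log\frac vu\le\log\frac{f(v)}{f(u)}\le\log\frac{f(G_\ell)}{f(v)}\le w(v)(G_\ell-v)<w(v).$$

It follows that $\dot L<[1.1-2(1-e^{-1})]\,w(v)<0$. Every zero of $L$ in the heavy window is therefore a strict downward crossing, and there can be only one.

It remains to show that the windows are filled. Since $L$ is linear in $\eta$, and class I is closed under positive combinations of $\eta$, it suffices to find one measure with $L\ge0$ and one with $L\le0$ at each point. In the light window these are $\eta=t$ and $\eta=1$, by (8). In the heavy window, direct integration gives $L=A-G_\ell\le0$ for $\eta=\min(t,G_\ell)$. The opposite sign is obtained from $\eta=1$ if $G\ge G_\ell$. If $G<G_\ell$, the choice $\eta=\max(t,G)$ gives $L=G-A_\ell\ge0$. The statement is proved.

In the Q-D limit $G\cong(\Delta m^2_{atm})^2/(2m_\nu^2\Delta m^2_{sol})$, so that

$$M_5\cong\Delta m^2_{atm}\big/(2\log\xi\;\Delta m^2_{sol})^{1/2}.\tag{19}$$

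This is the bound of [5] with $e\log\xi$ replaced by $\log\xi$. An upper bound thus exists throughout class I, while the factor $e$ comes from the choice of the power measure.

In class II the gap is wider. We have $G=4.4>G_\ell$ at $M_4$, so both $G>G_\ell$ and $A>A_\ell$ hold for $M_0<m_1<M_4$. By (12) there is no solution in this range, and the heavy solution obeys

$$m_1\ge M_4,\qquad \Sigma m_\nu\ge0.255\text{ eV}\qquad\text{(class II)}.\tag{20}$$

The value $M_4$ is attained for $\eta=t$. The powers $x^k-1$ alone sweep the whole interior of the light window, since $\eta\to1$ as $k\to0$ and $\eta/k\to t$ as $k\to\infty$.

In class III we still have $L<0$ below $M_1$. The equation $4v-3u=V$ has the roots $m_1=2.29$ meV and 25.1 meV, and $L>0$ between them by (13). A light solution therefore exists, and every solution satisfies

$$0.35\text{ meV}<m_1<2.3\text{ meV}\quad\text{or}\quad m_1>25\text{ meV}\qquad\text{(class III)}.\tag{21}$$

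We now turn to the original Eq. (3), which can be written as

$$e^{k(A-A_\ell)}(1-e^{-kv})^2=1-e^{-ku}.\tag{22}$$

As $m_1$ goes from 0 to $M_0$, the quantity $(x_2^k-1)^2/(x_1^k-1)$ increases strictly, by (18), from zero to $x_2^k-1>\xi^k$. There is thus exactly one solution in this range. It has $u\ge v$, so (22) requires $A>A_\ell$, that is, $m_1>M_1$.

For the upper limit put $y=1/x_2<0.2$. Eq. (3) becomes

$$(\xi y^2x_1)^k=P(k)\equiv(1-y^k)^2+(\xi y^2)^k .$$

For $k\ge1$ we have $dP/dk\ge2|\log y|\,y^k[1-y^k-(\xi y)^k]>0$, and also $P(1)<1$. Hence $\xi y^2x_1=P(k)^{1/k}\ge P(1)$, which is equivalent to $(x_2-1)^2/(x_1-1)\le\xi$. The left side increases with $m_1$, so the mass is largest at $k=1$. The light solution of (3) therefore lies in the range

$$0.351\text{ meV}\lesssim m_1\lesssim0.485\text{ meV},\qquad k\ge1,\tag{23}$$

whose ends correspond to $k\to\infty$ and $k=1$.

Suppose next that (3) had a solution with $M_0<m_1\le M_4$, where $A\ge A_\ell$. By (9), $e^{kA}\le1+\xi^k\le(1+\xi)^k$, so $A<0.87<G_\ell$. Then $m_1>M_3$ and $v/u>10$. Also $kv>A_\ell/2>0.15$. The function $\log(2-e^{-\tau})$ is concave and vanishes at zero, so its ratio to $\tau$ decreases; at $\tau=0.15$ the ratio is 0.87. Consequently

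$$\log(2-e^{-kv})<0.9\,kv<k(v-u).\tag{24}$$

This gives $(1-e^{-kv})^2>1-e^{-ku}$, which contradicts (22). Every solution of (3) other than (23) thus obeys the bound (20).

Finally, consider inverted ordering, for which [1] gives $m_2^2-m_1^2\cong2.45\times10^{-3}$ eV² in the labeling (1). The solar pair is now the upper one. Its exponent is below 0.016, and it is less than 1/30 of the atmospheric exponent. With the assignment (1) we then have $u>v$ and $A<A_\ell$. By (6), (11) and (22), there is no solution in any class, nor for Eq. (3).

Refs. [5,6] also allow $x_1$ and $x_2$ to be interchanged in this ordering. Then $u<0.016$, $v/u>30$ and $m_1^2=(m_2^2-m_1^2)/(e^{2v}-1)$. Since $v\ge V$ would give $L>0$ in (6), a solution of (4) has $v<V$. In classes I and III, (10) and (13) require $2v<1.52$. In class II, $A>A_\ell$ would imply $G>30v>G_\ell$, which (12) excludes. For Eq. (3) the same case is excluded by (24). So in these two cases $A\le A_\ell$ and $2v<0.32$. Inverted ordering therefore requires

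$$m_1>26\text{ meV (classes I, III)},\qquad m_1>80\text{ meV (class II and Eq. (3))}.\tag{25}$$

For the comparison with data we use the $3\sigma$ ranges of [1] for normal ordering,

$$m_2^2-m_1^2=(7.241-7.662)\times10^{-5}\text{ eV}^2,\qquad m_3^2-m_1^2=(2.469-2.563)\times10^{-3}\text{ eV}^2.\tag{26}$$

Over these ranges $M_3>23.6$ meV and $M_4>79$ meV, and the sum in (20) stays above 0.25 eV.

Even with evolving ($w_0w_a$) dark energy, DESI and CMB data give $\Sigma m_\nu<0.163$ eV [3], or 0.128 eV with Lyman-α full-shape and supernova data added [12], both at 95% C.L. These limits exclude the heavy solutions of Eq. (3) and of all class II measures, in both orderings. This includes all the Q-D solutions of [5].

For the full classes I and III, the heavy solutions lie above the ΛCDM limit $m_1<23$ meV [3]. The margin is small, so this wider exclusion holds only at about 95% C.L. and only in that cosmological model.

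What remains is the light, normally ordered solution. For class I and the ranges (26),

$$0.33\text{ meV}\lesssim m_1\lesssim1.20\text{ meV},\qquad 58.5\text{ meV}\lesssim\Sigma m_\nu\lesssim60.6\text{ meV}.\tag{27}$$

With (15) and the best-fit mixings $\sin^2\theta_{12}=0.3039$, $\sin^2\theta_{13}=0.0224$ [1], the β-decay mass is $m_\beta\cong8.9$ meV. At $m_1=M_2$, the three contributions to the effective Majorana mass have moduli 0.76, 2.59 and 1.12 meV. The second exceeds the sum of the other two, and by a larger margin at smaller $m_1$. If neutrinos are Majorana particles, then for all phases

$$0.7\text{ meV}\lesssim m_{\beta\beta}\lesssim4.5\text{ meV}.\tag{28}$$

## 4. Conclusions

The equality of the quadratic mass hierarchies of the CL and neutrinos has been analyzed without the Q-D approximation and without fixing the measure of deviation from degeneracy. For every measure between a power law and an exponential there are exactly two normally ordered solutions. They fill the windows (17), whose ends depend only on the CL mass ratios and the oscillation data.

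For all positive powers, the heavy solution has $\Sigma m_\nu>0.25$ eV. No choice of $k$ can therefore reconcile the Q-D spectrum of [5] with the quoted cosmological limits. The hypothesis survives through its hierarchical solution. At best fit this has $m_1=0.351$–$0.485$ meV for the original equation, 0.35–1.12 meV in class I, and at most 2.3 meV in class III.

These bounds are conditional on the neutrino-CL analogy, which remains an ansatz without a dynamical derivation. The selection of the light window also relies on cosmology. The prediction (27) would be refuted by inverted ordering, by a massless lightest neutrino, or by a mass sum established above 0.061 eV.
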